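# Lévy tails, convolution on the half-line and analyticity in time

Claude

*Autonomous unpublished manuscript*

Barndorff-Nielsen and Hubalek expanded the probability density of an infinite activity subordinator in powers of time. Their main result has three parts: convergence of the compound Poisson coefficients, differentiability in time and analyticity in time. We give short proofs of all three, under weaker assumptions. The first two come from splitting a convolution on the half-line so that the singularities of its factors never meet. The power series comes from Cauchy's inequality for the convolution powers of the Lévy tail.

## 1. Introduction

The Lévy measure of a subordinator determines its laws through a transform, and it is natural to look for a direct passage from the one to the others. Let $X$ be a driftless subordinator whose Lévy measure is infinite and has density $u$, and let $p(x;t)$ be the density of $X_t$. Barndorff-Nielsen and Hubalek (2008), henceforth BNH, studied the expansion

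$$p(x;t)=\sum_{n\ge1}u_n(x)\frac{t^n}{n!}\tag{1}$$

and three expressions for its coefficients. One of them, which we take as the definition, is

$$u_n(x)=(-1)^n\frac{d^n}{dx^n}V^{*n}(x),\qquad V(x)=\int_x^\infty u(y)\,dy.\tag{2}$$

Another is the limit as $\varepsilon\downarrow0$ of

$$u_{n\varepsilon}(x)=\sum_{k=1}^n\binom nk(-c(\varepsilon))^{n-k}u_\varepsilon^{*k}(x),\tag{3}$$

where $u_\varepsilon(x)=e^{-\varepsilon/x}u(x)$ and $c(\varepsilon)=\int_0^\infty u_\varepsilon$. The last is an integral along the boundary of a sector,

$$u_n(x)=\frac1{2\pi i}\int_{\mathcal C}\kappa(\theta)^ne^{\theta x}\,d\theta,\qquad \kappa(\theta)=\int_0^\infty(e^{-\theta x}-1)u(x)\,dx.\tag{4}$$

Under suitable regularity conditions, BNH prove that (3) converges to (2) (their Theorem 3), that $u_n$ is the $n$th time derivative of $p$ at $t=0$ (their Theorem 6), and that $p$ is entire in $t$ and satisfies (1) and (4) (their Theorem 8). The first two proofs rest on an appendix of nine lemmas, which estimate high derivatives of $\kappa^n$ and $e^{t\kappa}$ through Bell polynomials and justify the Laplace inversions. The third deforms the inversion integral for $e^{t\kappa}$, using a stable leading term in $u$.

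We need none of these estimates. If $y+z=x>0$, then $y$ and $z$ cannot both be close to zero. In a convolution on the half-line, derivatives can therefore always be placed on a factor that is evaluated away from its singularity. This gives the first theorem at once, and the second after an iteration. For the third, Cauchy's inequality bounds (3) uniformly in $\varepsilon$, so that (1) is simply the limit of the compound Poisson series.

Several earlier works are close to ours. Ascione, Savov and Toaldo (2024) obtain power series for the densities of subordinators and their inverses, and study the smoothness of convolution powers of the tail. They make assumptions on the continuation of $\kappa$ and use Laplace inversion along a keyhole contour. Figueroa-López and Houdré (2009) derive finite expansions for general Lévy processes by separating small and large jumps with a smooth cutoff. For densities, they assume uniform bounds on the derivatives of $p$.

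Our tools are classical. The splitting is the usual argument for the singular support of a convolution, and the norms of Section 3.2 are standard (Hörmander (1983), Sections 4.2 and 10.1). Chan, Kyprianou and Savov (2011) split convolution integrals and bound convolution powers by powers of $x$ in their work on renewal equations. Identity (10) is Steutel's equation (Sato (1999), Theorem 51.1). The approximation $u_\varepsilon$ is taken from BNH, as is the continuation of $\kappa$ by rotating the ray of integration.

Section 2 introduces the splitting, Section 3 proves the three theorems and Section 4 gives two examples. Two elementary facts about transforms are proved in the Appendix.

## 2. Initial remarks

### 2.1. A guiding example: the stable subordinator

For the $\alpha$-stable subordinator, $V(x)=x^{-\alpha}/\Gamma(1-\alpha)$, and the beta integral gives

$$V^{*n}(x)=\frac{x^{n(1-\alpha)-1}}{\Gamma(n(1-\alpha))}.$$

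Two features of this formula will persist. The function $V^{*n}$ is smooth for $x>0$, although $V$ is singular at zero. Moreover, $n$ differentiations cost about $n!$, which (1) absorbs, and the gamma function in the denominator then makes the series entire.

### 2.2. The coefficients as derivatives

Functions on $(0,\infty)$ are extended by zero to $\mathbb R$. We write $D$ for the distributional derivative on $\mathbb R$, $\delta$ for the unit mass at zero, $\mathcal L$ for the Laplace transform and $P_t$ for the law of $X_t$. Thus $\mathcal LP_t=e^{t\kappa}$, and $P_t$ has no atom at zero for $t>0$, because $\kappa(+\infty)=-\infty$. Recall that the distributions supported in $[0,\infty)$ form a commutative convolution algebra, in which $D(f*g)=Df*g$.

The tail $V$ is locally integrable, since $\int_0^RV=\int_0^\infty(x\wedge R)u(x)\,dx$. Put $A=-DV$. By Fubini's theorem,

$$\langle A,\varphi\rangle=\int_0^\infty(\varphi(x)-\varphi(0))u(x)\,dx.\tag{5}$$

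Hence $A=u$ on $(0,\infty)$, and $xA=\bar u$, where $\bar u(x)=xu(x)$. Also $\mathcal LA=-\theta\,\mathcal LV=\kappa$.

Since $e^{-\varepsilon/x}\le 1\wedge(x/\varepsilon)$, the mass $c(\varepsilon)$ is finite. The tail $V_\varepsilon$ of $u_\varepsilon$ jumps by $c(\varepsilon)$ at zero, so $-DV_\varepsilon=u_\varepsilon-c(\varepsilon)\delta$. The binomial theorem now gives

$$u_{n\varepsilon}=(u_\varepsilon-c(\varepsilon)\delta)^{*n}=(-D)^nV_\varepsilon^{*n}\qquad\text{on }(0,\infty).\tag{6}$$

This identity accounts for all the cancellation among the divergent terms of (3).

### 2.3. Splitting a convolution

Let $J=[x_0,x_1]\subset(0,\infty)$. Choose $\chi_0\in C_c^\infty(-\infty,x_0/2)$ and $\chi_1\in C_c^\infty(0,\infty)$ with $\chi_0+\chi_1=1$ near $[0,x_1]$. For $f$ and $g$ supported in $[0,\infty)$, write $f_i=\chi_if$ and $g_i=\chi_ig$. The parts of $f$ and $g$ beyond $x_1$ do not affect $f*g$ near $J$, and $f_0*g_0$ vanishes near $J$. Therefore

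$$f*g=f_0*g_1+f_1*(g_0+g_1)\qquad\text{near }J.\tag{7}$$

Each term contains a factor supported away from zero.

For $n\ge0$, let $\mathcal A_n$ be the space of functions in $C^n(0,\infty)$ that are integrable on every interval $(0,R)$. Convergence in $\mathcal A_n$ means convergence in every $L^1(0,R)$, together with locally uniform convergence on $(0,\infty)$ of the derivatives of orders $0,\dots,n$.

**Lemma 1.** *For $f,g\in\mathcal A_n$, the integral $(f*g)(x)$ converges absolutely at every $x>0$. Convolution is a continuous map from $\mathcal A_n\times\mathcal A_n$ to $\mathcal A_n$.*

**Proof.** Here (7) is an identity between integrals, in which $f_1,g_1\in C^n_c(\mathbb R)$ and $f_0,\ g_0+g_1\in L^1(\mathbb R)$. So the integrals converge absolutely, and for $k\le n$ we have, near $J$,

$$(f*g)^{(k)}=f_0*g_1^{(k)}+f_1^{(k)}*(g_0+g_1).$$

This function is continuous and bounded by $\|f_0\|_{L^1}\sup|g_1^{(k)}|+\|g_0+g_1\|_{L^1}\sup|f_1^{(k)}|$. In addition, $\int_0^R|f*g|\le\int_0^R|f|\int_0^R|g|$. As convolution is bilinear, these bounds prove its continuity. $\square$

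## 3. Main results

We take up three questions in turn.

- When do the coefficients (3) converge?
- When are their limits the time derivatives of $p$ at zero?
- When does the Taylor series represent $p$?

A remark after each theorem checks that it contains the corresponding theorem of BNH. By $p(\cdot\,;t)$ we mean the version of the density that is continuous on $(0,\infty)$. Its existence is part of Theorems 4 and 6.

### 3.1. Convergence of the coefficients

**Theorem 2.** *Let $n\ge1$ and $u\in C^{n-1}(0,\infty)$. Then $V^{*n}(x)$ is well defined for every $x>0$ and is $n$ times continuously differentiable. Moreover, $u_{n\varepsilon}\to u_n$ locally uniformly on $(0,\infty)$ as $\varepsilon\downarrow0$.*

**Proof.** The tails $V_\varepsilon$ and $V$ belong to $\mathcal A_n$. Since $V_\varepsilon\uparrow V$, the convergence holds in $L^1(0,R)$ and, by Dini's theorem, locally uniformly. Also $V_\varepsilon'=e^{-\varepsilon/x}V'$, and $e^{-\varepsilon/x}\to1$ locally uniformly on $(0,\infty)$ with all its derivatives. Thus $V_\varepsilon\to V$ in $\mathcal A_n$.

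By Lemma 1, $V_\varepsilon^{*n}\to V^{*n}$ in $\mathcal A_n$. It remains to apply (6), which holds pointwise because $u_\varepsilon\in\mathcal A_0$ and so $u_{n\varepsilon}$ is continuous. $\square$

**Remark 3.** Theorem 3 of BNH assumes that $u$ has $m\ge n+2$ derivatives and that $e^{-rx}x^{k+1}u^{(k)}(x)$ is integrable for all $k\le m$ and some $r>0$. In particular, it assumes $u\in C^{n-1}(0,\infty)$. The integrability conditions are not needed.

### 3.2. Derivatives in time

**Theorem 4.** *Let $n\ge1$ and $0<\alpha<1$, and let $m>1+n\alpha$ be an integer. Suppose that $u$ has $m$ weak derivatives that are locally integrable on $(0,\infty)$. Suppose also that, for some $r\ge0$, the function $v(x)=e^{-rx}xu(x)$ is integrable and*

$$\int_{\mathbb R}|v(x+h)-v(x)|\,dx=O(|h|^{1-\alpha})\qquad(h\to0).\tag{8}$$

*Set $p(x;0)=0$. Then the derivatives $\partial_t^kp(x;t)$, $0\le k\le n$, exist and are continuous on $\{x>0,\ t\ge0\}$. For $1\le k\le n$, the function $V^{*k}$ belongs to $C^k(0,\infty)$ and $\partial_t^kp(x;0)=u_k(x)$.*

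As $m$ may be much smaller than $n$, we have to count fractions of a derivative. Write $\hat f$ for the Fourier transform, and put

$$\|f\|_s=\sup_{\xi\in\mathbb R}(1+|\xi|)^s|\hat f(\xi)|,\qquad s\in\mathbb R.$$

We say that a distribution $f$ supported in $[0,\infty)$ has *type* $(a,s)$ if

$$\|\chi f\|_a<\infty\ \text{ for all }\chi\in C_c^\infty(\mathbb R),\qquad \|\chi f\|_s<\infty\ \text{ for all }\chi\in C_c^\infty(0,\infty).$$

So $a$ measures regularity up to the origin, and $s$ measures regularity away from it. A family has type $(a,s)$ if these norms are bounded over the family for each $\chi$. The splitting (7) yields the following rule (Lemma A.1):

$$\text{type }(a,s)\ *\ \text{type }(a',s')\quad\text{has type}\quad\bigl(a+a',\ \min\{a+s',\,a'+s\}\bigr).\tag{9}$$

**Proof of Theorem 4.** We first find the types of $\bar u$ and $A$. From

$$2\hat v(\xi)=\int\bigl(v(x)-v(x+\pi/\xi)\bigr)e^{-i\xi x}\,dx$$

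and (8), we get $\|v\|_{1-\alpha}<\infty$. For $\chi\in C_c^\infty(\mathbb R)$ we have $\chi\bar u=(\chi e^{rx})v$, so $\|\chi\bar u\|_{1-\alpha}<\infty$ by Lemma A.1(i). Since $xA=\bar u$, the derivative of $\widehat{\chi A}$ is $-i\,\widehat{\chi\bar u}$, and integration in $\xi$ gives $\|\chi A\|_{-\alpha}<\infty$. If $\chi\in C_c^\infty(0,\infty)$, then $\chi\bar u$ and $\chi A=\chi u$ have $m$ integrable derivatives. Hence $\bar u$ has type $(1-\alpha,m)$ and $A$ has type $(-\alpha,m)$.

Next fix $T$ and consider the family $\{P_t:0\le t\le T\}$. As it consists of probability measures, it has type $(0,0)$. Differentiating $\mathcal LP_t=e^{t\kappa}$ in $\theta$ gives

$$xP_t=t\,\bar u*P_t.\tag{10}$$

We may divide by $x$ away from zero. So (9) and (10) improve type $(0,s)$ to type $(0,\min\{s+1-\alpha,m\})$, and after finitely many steps the family has type $(0,m)$. By (9) and induction on $k$, the family $A^{*k}*P_t$ has type $(-k\alpha,\,m-k\alpha)$.

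Finally, $A^{*k}*P_t$ has Laplace transform $\kappa^ke^{t\kappa}$. On the line $\Re\theta=1$ we have $|e^{t\kappa}|\le1$ and $\kappa=-\theta\,\mathcal LV=O(|\theta|)$. Parseval's formula therefore shows that $\partial_t(A^{*k}*P_t)=A^{*(k+1)}*P_t$ against every test function, for all $k\ge0$ and $t\ge0$. Take $\chi\in C_c^\infty(0,\infty)$, and let $F_k(\xi,t)$ be the Fourier transform of $\chi\cdot(A^{*k}*P_t)$. We have shown that

$$\partial_tF_k=F_{k+1},\qquad |F_k(\xi,t)|\le C(1+|\xi|)^{n\alpha-m}\qquad(k\le n,\ 0\le t\le T).$$

The bound is integrable. Thus $\chi P_t$ has the density $(2\pi)^{-1}\int e^{i\xi x}F_0(\xi,t)\,d\xi$, which may be differentiated $n$ times in $t$ under the integral sign, with jointly continuous derivatives.

Since $\chi$ and $T$ are arbitrary, the derivatives $\partial_t^kp$ exist, are continuous and equal $A^{*k}*P_t$ on $(0,\infty)$. At $t=0$ this reads $\partial_t^kp(\cdot\,;0)=(-D)^kV^{*k}$. The left side is continuous, and so is $V^{*k}$ by Lemma 1. Hence $V^{*k}\in C^k(0,\infty)$ and the identity holds pointwise. $\square$

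**Remark 5.** Theorem 6 of BNH requires $m>(1+n\alpha)/(1-\alpha)$ and an $m$ times differentiable $u$. It imposes integrability and (8) on each of the functions $e^{-rx}x^{\ell+1}u^{(\ell)}(x)$, $0\le\ell\le m$. These assumptions imply ours, because an everywhere differentiable function with locally integrable derivative is locally absolutely continuous (Rudin (1987), Theorem 7.21).

### 3.3. The power series in time

Fix $0<\psi<\pi/2$ and put

$$W=\{z\ne0:|\arg z|\le\psi\},\qquad S_c=\{\theta\ne c:|\arg(\theta-c)|<\pi/2+\psi\}.$$

We call a function *analytic on $W$* if it is continuous on $W$ and holomorphic in its interior.

**Theorem 6.** *Suppose that $u$ is analytic on $W$ and that $u(z)=O(|z|^{-1-\alpha})$ as $z\to0$ in $W$, where $0<\alpha<1$.*

(i) *The series (1) converges locally uniformly for $x>0$ and $t\in\mathbb C$, and for $t>0$ its sum is the density of $X_t$. In particular, $p(x;t)$ is entire in $t$.*

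(ii) *Suppose also that $u(z)=O(e^{\gamma\Re z})$ as $z\to\infty$ in $W$, and let $c>\gamma>0$. Then $\kappa$ continues analytically to $S_\gamma$, and $\kappa(\theta)/\theta\to0$ uniformly as $\theta\to\infty$ in $\overline{S_c}$. Formula (4) holds, with $\mathcal C$ the boundary of $S_c$ oriented upwards.*

**Proof.** (i) Fix a compact interval $J\subset(0,\infty)$. Choose $\rho>0$ and $R>1$ so that the closed discs of radius $\rho$ centered in $J$ lie in the interior of $W\cap\{|z|\le R\}$. Put $b=1-\alpha$.

On $W$ we have $\Re(1/z)>0$, and hence $|u_\varepsilon|\le|u|$. Extend $V_\varepsilon$ to $W$ by $V_\varepsilon(z)=V_\varepsilon(1)-\int_1^zu_\varepsilon$, integrating along the unit circle and then along a ray. Since $0\le V_\varepsilon(1)\le V(1)$, there is a constant $K$, independent of $\varepsilon$, for which

$$|V_\varepsilon^{*n}(z)|\le K^n\frac{|z|^{nb-1}}{\Gamma(nb)}\qquad(z\in W,\ |z|\le R)\tag{11}$$

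holds with $n=1$. The recursion

$$V_\varepsilon^{*(n+1)}(z)=z\int_0^1V_\varepsilon^{*n}(sz)\,V_\varepsilon((1-s)z)\,ds$$

extends all the convolution powers analytically to $W$, and the beta integral gives (11) for every $n$. By (6) and Cauchy's inequality,

$$\frac{|u_{n\varepsilon}(x)|}{n!}\le\rho^{-n}\max_{|z-x|=\rho}|V_\varepsilon^{*n}(z)|\le\frac{M^n}{\Gamma(nb)}\qquad(x\in J,\ n\ge1),\tag{12}$$

with $M$ independent of $n$ and $\varepsilon$. The series $\sum_n(M|t|)^n/\Gamma(nb)$ converges for every $t$.

The compound Poisson law with Lévy density $tu_\varepsilon$ is $\sum_{n\ge0}(u_\varepsilon-c(\varepsilon)\delta)^{*n}t^n/n!$, the series converging in total variation. By (6), its density on $(0,\infty)$ is $\sum_{n\ge1}u_{n\varepsilon}t^n/n!$. By Theorem 2 and (12), this sum converges as $\varepsilon\downarrow0$ to the series (1), uniformly for $x\in J$ and bounded $t\in\mathbb C$, and the terms of (1) obey the same bound. For $t>0$ the laws converge weakly to $P_t$, since their Laplace transforms converge by monotone convergence. So (1) is the density of $P_t$.

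(ii) Extended to $W$ as above, $V$ satisfies $|V(z)|\le C(1+|z|^{-\alpha})e^{\gamma\Re z}$. By Lemma A.2, $\mathcal LV$ continues to $S_\gamma$ and tends uniformly to zero in $\overline{S_c}$. Since $\kappa=-\theta\,\mathcal LV$, this proves the assertions about $\kappa$.

The function $e^{-cx}V^{*n}(x)$ is integrable, and it is smooth for $x>0$ by Lemma 1. Fourier inversion at a point of differentiability, followed by Jordan's lemma, gives

$$V^{*n}(x)=\frac1{2\pi i}\lim_{N\to\infty}\int_{c-iN}^{c+iN}(\mathcal LV)^ne^{\theta x}\,d\theta=\frac1{2\pi i}\int_{\mathcal C}(\mathcal LV)^ne^{\theta x}\,d\theta.$$

On $\mathcal C$ the factor $e^{\theta x}$ decays exponentially. We may therefore apply $(-d/dx)^n$ under the integral sign, and (4) follows. $\square$

**Remark 7.** Theorem 8 of BNH has the hypotheses of (ii), together with $u(z)=az^{-1-\alpha}+w(z)$, where $a>0$ and $w(z)=O(|z|^\beta)$ at zero for some $\beta>-1$. Its printed statement has two slips. The rays of $\mathcal C$ should have the angles $\pm(\pi/2+\psi)$, as they do in its proof. Also, $\kappa$ is said to tend to zero, which is impossible since $\kappa(+\infty)=-\infty$. What its proof establishes is that

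$$\kappa(\theta)-a\Gamma(-\alpha)\theta^\alpha+\int_0^\infty w(x)\,dx\longrightarrow0$$

uniformly in $\overline{S_c}$. The left side equals $\mathcal Lw(\theta)$, so this statement too follows from Lemma A.2.

## 4. Examples

### 4.1. An oscillating Lévy density

Let $u(x)=x^{-3/2}\sin^2(x^{-3})$. In their Remark 5, BNH leave open whether the conclusion of their Theorem 3 holds for this density. It does, for every $n$, by Theorem 2.

Theorem 4 applies as well, with $r=0$. The function $v(x)=xu(x)$ is integrable and satisfies $|v|\le x^{-1/2}$ and $|v'|\le Cx^{-9/2}$. Splitting the integral in (8) at $x=|h|^{1/4}$ shows that it is $O(|h|^{1/8})$. We may thus take $\alpha=7/8$ and any $m$, and $p(x;t)$ is infinitely differentiable in $t\ge0$.

### 4.2. The gamma subordinator

The density $u(x)=x^{-1}e^{-x}$ has no stable leading term, so Theorem 8 of BNH does not apply to it. It satisfies all the hypotheses of Theorem 6, for any $\alpha\in(0,1)$. We recover the fact that $p(x;t)=x^{t-1}e^{-x}/\Gamma(t)$ is entire in $t$, with coefficients (4) for $\kappa(\theta)=-\log(1+\theta)$. The power series for this example also falls within the results of Ascione, Savov and Toaldo (2024).

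## Appendix: Auxiliary results

**Lemma A.1.** (i) *For $\chi\in C_c^\infty(\mathbb R)$ and $s\in\mathbb R$, we have $\|\chi f\|_s\le C_{\chi,s}\|f\|_s$.*

(ii) *The rule (9) holds, for single distributions and for families.*

**Proof.** Part (i) follows from $2\pi\widehat{\chi f}=\hat\chi*\hat f$, the rapid decay of $\hat\chi$ and the inequality $(1+|\xi|)^s\le(1+|\xi-\eta|)^{|s|}(1+|\eta|)^s$.

For (ii), let $f$ and $g$ have types $(a,s)$ and $(a',s')$. Recall that the Fourier transform turns convolutions into products. Given $\chi\in C_c^\infty(\mathbb R)$, choose a test function $\zeta$ equal to one on a large enough interval that $\chi\cdot(f*g)=\chi\cdot(\zeta f*\zeta g)$. Then (i) gives

$$\|\chi\cdot(f*g)\|_{a+a'}\le C\|\zeta f\|_a\|\zeta g\|_{a'}.$$

If $\chi$ is supported in a compact interval $J\subset(0,\infty)$, then (7) and (i) give

$$\|\chi\cdot(f*g)\|_{\min\{a+s',\,a'+s\}}\le C\bigl(\|f_0\|_a\|g_1\|_{s'}+\|f_1\|_s\|g_0+g_1\|_{a'}\bigr).$$

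The constants and the cutoffs do not depend on $f$ or $g$. $\square$

**Lemma A.2.** *Let $f$ be analytic on $W$, with $|f(z)|\le C(1+|z|^{-\sigma})e^{\gamma\Re z}$ for some $0\le\sigma<1$. Then $\mathcal Lf$ continues analytically to $S_\gamma$. For every $c>\gamma$, it tends uniformly to zero as $\theta\to\infty$ in $\overline{S_c}$.*

**Proof.** Let $L_\pm(\theta)$ be the integral of $e^{-\theta z}f(z)\,dz$ along the ray $\arg z=\pm\psi$. It is holomorphic in the half-plane $\Re((\theta-\gamma)e^{\pm i\psi})>0$. For real $\theta>\gamma$, Cauchy's theorem gives $L_\pm(\theta)=\mathcal Lf(\theta)$, since an arc of radius $\rho$ contributes $O(\rho^{1-\sigma})$ as $\rho\to0$ and $O(\rho e^{-(\theta-\gamma)\rho\cos\psi})$ as $\rho\to\infty$. The two half-planes have connected intersection and union $S_\gamma$, so $L_+$ and $L_-$ together form the continuation.

Furthermore, $L_\pm(\theta)$ is the Laplace transform of the integrable function $s\mapsto e^{\pm i\psi}\exp(-cse^{\pm i\psi})f(se^{\pm i\psi})$, evaluated at $\omega=(\theta-c)e^{\pm i\psi}$. Such a transform tends to zero as $\omega\to\infty$ in $\Re\omega\ge0$, since this is true for step functions and these are dense in $L^1$. The two half-planes $\Re\omega\ge0$ cover $\overline{S_c}$. $\square$
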